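# Optimal loss tolerance for the non-classicality of an indivisible quantum system

Claude

*Autonomous unpublished manuscript*

The outcomes of compatible measurements on a single qutrit need not have a joint probability distribution. The original demonstration used a specially prepared photon and discarded the runs in which it was lost. If these runs are kept, that test needs a detection efficiency above 89.4%, and the finite tests known to work for every state need more. Here I prove that the exact threshold for a state-independent test is 75%. For every efficiency above 3/4, a finite set of yes–no measurements excludes a joint distribution for all qutrit states, without fair sampling. At or below 3/4, no set does. Equivalently, the supremum of the state-independent quantum-to-classical ratio is 4/3, whereas the best previous finite value was 10/9. The result is theoretical, and the sets of measurements are explicit but very large.

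## 1. Introduction

A detector that stays silent is ambiguous: the photon may have been elsewhere, or it may have been lost. An opinion poll has the same weakness. When too many people decline to answer, the replies can show a pattern that the population does not have. One must either assume that the replies are representative or obtain so many that the missing ones cannot matter.

Lapkiewicz et al.[1] observed the conflict between quantum mechanics and non-contextual realism[2] with one photon in three modes. They violated the inequality of Klyachko, Can, Binicioğlu and Shumovsky (KCBS)[3], assuming fair sampling. Yu and Oh[4] then gave a 13-ray inequality violated by every qutrit state, and further sets[5,6] and a photonic test[7] followed. Fair sampling has been avoided by using qutrits with very efficient readout[8], and efficiency requirements have been studied for particular tests[9]. However, I know of no finite qutrit test of this kind that tolerates more loss than the KCBS pentagram.

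More is known for a continuum of measurements. Witsenhausen[10] asked how large a measurable set of directions can be if no two are orthogonal. Ibiapina et al.[11] recently proved that caps are optimal in real space. The complex counterpart, conjectured by Montina[12], appears in ref. [13]. For a qutrit the cap has measure 1/4.

These results do not supply a finite test. An assignment of outcomes to a finite set need not extend to a measurable assignment on all rays, and even dense sets of rays can admit a perfect non-contextual model[14,15]. Davies[16] has transferred measurable bounds to finite graphs for Euclidean distance problems. I know of no such transfer for qutrit rays.

Here I construct finite sets of qutrit measurements whose classical bound tends to 1/4, and this transfer is the new step. It gives the conclusion of ref. [1] for every input state, with no events discarded, at the lowest efficiency for which that is possible.

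## 2. The inequality

Take a finite set of rays $v$ in $\mathbb C^3$ with weights $w_v\ge0$ that sum to one. Let $\alpha$ be the largest total weight of a subset containing no orthogonal pair. Any numbers $a_v\in\{0,1\}$ satisfy

$$\sum_v w_va_v-\sum_{u\perp v}w_{uv}\,a_ua_v\le\alpha,\qquad w_{uv}=\min(w_u,w_v),\tag{1}$$

where each orthogonal pair is counted once. If two-outcome measurements $A_v\in\{0,1\}$ have a joint probability distribution, averaging gives (see Supplementary Information (SI) 1)

$$\sum_v w_v\langle A_v\rangle-\sum_{u\perp v}w_{uv}\langle A_uA_v\rangle\le\alpha.\tag{2}$$

Inequalities of this form are standard[17,18]. For the pentagram with equal weights, $\alpha=2/5$ and (2) is the KCBS inequality.

The difficulty is to make $\alpha$ small. Section 5 defines a weighted set of rays for each large integer $R$, and SI 2–5 prove that its classical bound obeys

$$\lim_{R\to\infty}\alpha_R=\frac14.\tag{3}$$

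## 3. Experimental scheme

The setting is that of ref. [1]. A heralded photon enters three modes, an interferometer selects an orthonormal basis[19], and detectors monitor the outputs. We set $A_v=1$ if the detector monitoring $v$ clicks and $A_v=0$ otherwise. Every heralded run is counted, so a lost photon gives zeros. Each term of (2) involves one detector or two detectors on orthogonal modes.

A measurement may have different physical realizations in different configurations. Let $A_u^{(v)}$ be the realization of $A_u$ used together with $v$. A joint distribution for all realizations implies

$$\sum_v w_v\langle A_v\rangle-\sum_{u\perp v}w_{uv}\langle A_u^{(v)}A_v^{(u)}\rangle\le\alpha+\varepsilon,\tag{4}$$

with $\varepsilon=\sum_{u\perp v}w_{uv}\,[\Pr(A_u^{(v)}\ne A_u)+\Pr(A_v^{(u)}\ne A_v)]$. This extends the correction used in ref. [1]. As there, estimating $\varepsilon$ requires assumptions about the apparatus (see also ref. [20]). The thresholds below refer to an apparatus whose only imperfection is loss.

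## 4. Quantum-mechanical description

For a state $\rho$ and overall efficiency $\eta$, quantum mechanics predicts

$$\langle A_v\rangle=\eta\langle v|\rho|v\rangle,\qquad \langle A_uA_v\rangle=0\quad(u\perp v).\tag{5}$$

The sets of Section 5 satisfy $\sum_v w_v|v\rangle\langle v|=\mathbb 1/3$. The left-hand side of (2) therefore equals $\eta/3$ for every state. Together with (3), this proves the first half of the following statement. The second half follows from a classical model given in Methods.

**Main result.** *For every $\eta>3/4$ there is a finite set of rays for which the statistics (5) have no joint probability distribution, whatever the state. For $\eta\le3/4$, the statistics of the maximally mixed state have a joint distribution for every finite set of rays.*

The second half rules out every inequality for these statistics, including those not of the form (2).

**Table 1 | Finite tests on a single qutrit.**

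| Measurements | Input state | Quantum-to-classical ratio | Efficiency must exceed |
|---|---|---|---|
| KCBS, 5 rays[1,3] | optimal pure state | $\sqrt5/2\approx1.118$ | 0.894 |
| Yu–Oh, 13 rays[4] | any | $35/33\approx1.061$ | 0.943 |
| Bengtsson et al., 21 rays[5] | any | $10/9\approx1.111$ | 0.900 |
| This work, $R\to\infty$ | any | $\to4/3$ | $\to0.750$ |

The ratio is the lossless quantum value in (2) divided by $\alpha$. Rows 2 and 3 use the optimal values tabulated in ref. [6].

State-independent contextuality is closely tied to the fractional chromatic number of the orthogonality graph[18,21], which is the maximum of $1/\alpha$ over the weights. In these terms, its supremum over finite sets of qutrit rays is exactly 4. The 21-ray set gives 10/3.

## 5. Realization of the scheme

Let $\zeta=e^{2\pi i/7}$, and let $\mathcal O=\mathbb Z[\zeta]$ be the ring of integer combinations of its powers. The substitutions $\sigma_k:\zeta\mapsto\zeta^k$, $k=1,2,3$, embed $\mathcal O$ in $\mathbb C$ and commute with complex conjugation. A vector over a ring is *primitive* if its entries generate the unit ideal. Define

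$$V(X)=\{x\in\mathcal O^3\text{ primitive}:\ X\le|\sigma_kx|\le2X\text{ for }k=1,2,3\}.\tag{6}$$

The measurements are the rays spanned by the vectors of the four finite sets

$$V(R^{12}),\quad V(R^{13}),\quad V(R^{14}),\quad V(R^{15}).\tag{7}$$

Each set has total weight 1/4, shared equally among its vectors. Weights of vectors spanning the same ray are added. Each set is invariant under permutations and sign changes of the coordinates. This group acts irreducibly, so $\sum_vw_v|v\rangle\langle v|=\mathbb 1/3$.

The proof of (3) shows that, for large $R$, a classical assignment can exploit only three features of a vector: its scale, the positions of its three conjugates $\sigma_kx$, and its residues modulo integers (SI 4). None of them allows a click probability above 1/4. For the scale, this is because there are four scales. For the positions, it is the cap bound (SI 2). For the residues, it holds because every residue field of $\mathcal O$ has at least seven elements, which is why seventh roots of unity are used. Combining the features brings no gain (SI 3).

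## 6. Conclusions

Finitely many measurements can reveal the non-classicality of every qutrit state, without fair sampling, exactly when fewer than one quarter of the photons are lost. The pentagram tolerates a loss of 10.6%, and only for its optimal state. Because the sets are finite, no continuity or measurability in the choice of measurement is assumed of the classical model.

Two questions remain open. The proof gives no rate of convergence in (3), and the sets (7) are far too large for a laboratory, so the size of the smallest test at a given efficiency is unknown. Also, a test tailored to one pure state might tolerate more loss. The results here place that threshold between 1/2 and 3/4.

## Methods

**Classical model for the maximally mixed state.** We use the familiar cap assignment[12,22]. Let $\mu$ be the unitarily invariant probability measure on rays. For $\lambda$ drawn from $\mu$, the overlap $p=|\langle v|\lambda\rangle|^2$ has density $2(1-p)$, so $p>1/2$ has probability 1/4.

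Draw $\lambda$ and toss one coin that shows heads with probability $4\eta/3\le1$. Set $A_v=1$ exactly when the coin shows heads and $|\langle v|\lambda\rangle|^2>1/2$. Orthogonal rays never click together, and each ray clicks with probability $\eta/3$. These two facts fix the full outcome distribution of every compatible set, so the model reproduces (5). Averaging over $\lambda$ also shows that $\alpha\ge1/4$ for every weighted set.

**Classical model for an arbitrary state.** The integral of $|\lambda\rangle\langle\lambda|$ over the cap around $v$ is $\frac16|v\rangle\langle v|+\frac1{24}(\mathbb 1-|v\rangle\langle v|)$. Draw $\lambda$ with density $3\langle\lambda|\rho|\lambda\rangle$. It then lies in that cap with probability $r/2+(1-r)/8\ge r/2$, where $r=\langle v|\rho|v\rangle$. Suppressing clicks independently with suitable probabilities reproduces (5) for all $\eta\le1/2$.

**Need for complex amplitudes.** Among real rays the cap has measure $1-1/\sqrt2$. The first model then works up to $\eta=3(1-1/\sqrt2)\approx0.879$. A state-independent test below this efficiency cannot use only the real spin-1 directions of ref. [1].

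# Supplementary Information

## SI 1
### Derivation of the inequalities (2) and (4)

Suppose $a_u=a_v=1$ with $u\perp v$ and $w_u\le w_v$. Changing $a_u$ to zero lowers the first sum in (1) by $w_u$ and the second by at least $w_u$, so the left-hand side does not decrease. Repeating this leaves a set with no orthogonal pair, which has weight at most $\alpha$. This proves (1), and averaging gives (2).

Inequality (4) follows because $A_uA_v\le A_u^{(v)}A_v^{(u)}+|A_u-A_u^{(v)}|+|A_v-A_v^{(u)}|$.

## SI 2
### Derivation of the cap bound

For a function $g$ on rays, let $Pg(v)$ be its uniform average over the rays orthogonal to $v$. We need the following two-set bound for measurable $0\le f,g\le1$:

$$\langle f,Pg\rangle=0\quad\Longrightarrow\quad\Big(\int f\,d\mu\Big)^{1/2}+\Big(\int g\,d\mu\Big)^{1/2}\le1.\tag{SI 2.1}$$

I do not claim the cap bound as new[11,13], and include a proof to keep the paper self-contained. It adapts the projective variations of Ibiapina et al.[11] and the compactness argument of ref. [23], and finishes with the strong maximum principle.

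**A maximizer exists.** The operator $P$ is self-adjoint. After two steps of $P$, the overlap $p$ with the starting ray is uniform on $[0,1]$. Hence $P^2$ has the integrable kernel $1/[2(1-p)]$. Truncating the kernel approximates $P^2$ in norm by Hilbert–Schmidt operators, so $P^2$ and $P$ are compact.

The admissible pairs $(f,g)$ thus form a weakly compact set in $L^2\times L^2$. Choose a pair maximizing the sum in (SI 2.1), and suppose that the maximum exceeds 1.

**Variations.** For $M\in SL(3,\mathbb C)$, put $f_M=f\circ M^{-1}$ and $g_M=g\circ M^\dagger$. This pair is admissible, because $(u,v)\mapsto(Mu,M^{\dagger-1}v)$ is a diffeomorphism of the manifold of orthogonal pairs. With $v$ a unit vector, define $s,t\in[0,1]$ by

$$s^2=\int f_M\,d\mu=\int f(v)|Mv|^{-6}d\mu,\qquad t^2=\int g_M\,d\mu=\int g(v)|M^{\dagger-1}v|^{-6}d\mu.$$

Both integrals are real-analytic functions of $M^\dagger M$, a point of the symmetric space of positive matrices with determinant one. The function $F=s+t$ is maximal at the identity. We work in a small ball around it, on which $F-1$, $s$ and $t$ are bounded below by positive constants.

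For traceless Hermitian $H$, let $\partial_H$ be the derivative along the geodesic given by $\tau\mapsto e^{-\tau H/2}M$. Write $\langle H\rangle=\langle v|H|v\rangle$. Expanding $\langle e^{-\tau H}\rangle^{-3}$ gives

$$\partial_Hs^2=3\int f_M\langle H\rangle\,d\mu,\qquad\partial_H^2s^2=\int f_M\big(12\langle H\rangle^2-3\langle H^2\rangle\big)d\mu.\tag{SI 2.2}$$

The same formulas hold for $t^2$, with $g_M$ and $-H$. Over an orthonormal basis of such matrices, $\sum\langle H\rangle^2=2/3$ and $\sum\langle H^2\rangle=8/3$. So the Laplacian $\Delta$ annihilates $s^2$ and $t^2$.

At each point choose an orthonormal basis $e,e_2,e_3$, where $e$ is a top eigenvector of $\int f_M|v\rangle\langle v|\,d\mu$. Put

$$H_0=|e\rangle\langle e|-\tfrac13\mathbb 1,\qquad H_j=\tfrac12\big(|e\rangle\langle b_j|+|b_j\rangle\langle e|\big),\qquad (b_1,\dots,b_4)=(e_2,ie_2,e_3,ie_3).$$

Write $\partial_j=\partial_{H_j}$, $\mathcal L=\sum_{j=0}^4\partial_j^2$ and $p=|\langle e|v\rangle|^2$. In the second integrand of (SI 2.2), $H_0$ contributes $12p^2-9p+1$. The other four together contribute $12p(1-p)-\frac32(1+p)$. The total is $(3p-1)/2$, so

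$$\mathcal Ls^2=\tfrac12\partial_0s^2,\qquad\mathcal Lt^2=-\tfrac12\partial_0t^2.$$

Let $\kappa=\partial_0s$ and $\kappa'=-\partial_0t=\kappa-\partial_0F$. The gradient of $s$ is a traceless Hermitian matrix with top eigenvector $e$ and top eigenvalue $\kappa$. Hence $\kappa\ge0$, $|\nabla s|=O(\kappa)$, and $\partial_js=0$ for $j\ge1$.

At fixed mass $s^2$, the integral $\partial_0s^2=\int f_M(3p-1)\,d\mu$ is largest for the cap $p>1-s$, where it equals $2s^2(1-s)$. Thus $\kappa\le s(1-s)$, and likewise $\kappa'\le t(1-t)$. The chain rule gives

$$\mathcal LF=\frac{\kappa+\kappa'}2-\frac{\kappa^2}s-\frac{\kappa'^2+\sum_{j\ge1}(\partial_jF)^2}t=\kappa\Big(1-\frac\kappa s-\frac{\kappa'}t\Big)+O(|\nabla F|).$$

Therefore $\mathcal LF\ge\kappa(F-1)-O(|\nabla F|)$. Also $\Delta F=-|\nabla s|^2/s-|\nabla t|^2/t\ge-O(\kappa+|\nabla F|)$. For a small $\epsilon>0$ and constants $c,C>0$, we obtain

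$$(\mathcal L+\epsilon\Delta)F+C|\nabla F|\ge c\kappa\ge0.\tag{SI 2.3}$$

**The contradiction.** Hopf's strong maximum principle[24] says that a $C^2$ subsolution of a uniformly elliptic operator, with bounded coefficients and no zeroth-order term, is constant if it attains an interior maximum. It applies here, since $C|\nabla F|$ is the product of $\nabla F$ with a bounded vector field. So $F$ is constant on the ball, and (SI 2.3) gives $\kappa=0$. Then $s^2$ is constant on the ball, and everywhere by analyticity.

Now take $M=e^{-\tau H_0/2}$ with $e$ arbitrary. As $\tau\to\infty$, the kernels $|Mv|^{-6}$ form an approximate identity centred at $e$. Hence $f=s^2$ almost everywhere, and $0=\langle f,Pg\rangle=s^2t^2$. This contradicts $s+t>1$ and proves (SI 2.1).

## SI 3
### Derivation of the bound on the limiting space

A *walk* is a probability space with measure $m$ and a self-adjoint Markov operator $P$. Sets are taken modulo null sets. Put $\Gamma I=\{P1_I>0\}$. By self-adjointness,

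$$I\cap\Gamma J=\emptyset\iff J\cap\Gamma I=\emptyset.\tag{SI 3.1}$$

Call $I$ *independent* if $I\cap\Gamma I=\emptyset$. Call the walk *expanding* if $m(\Gamma I)\ge3m(I)$ for all independent $I$. This forces $m(I)\le1/4$.

**Scales.** The walk $K_4$, which moves from one of four points to one of the other three, is expanding.

**Positions.** Give $S=\{u\in\mathbb C^3:1\le|u|\le2\}$ its normalized Lebesgue measure. A step chooses a uniformly random orthogonal ray, and then a point of $S$ on it according to the conditional measure.

Let $I$ be independent, with measure $i$. Apply (SI 2.1) to the ray averages of $1_I$ and $1-1_{\Gamma I}$. This gives $m(\Gamma I)\ge2\sqrt i-i$. Since $m(\Gamma I)\le1-i$, we get $i\le1/4$, and hence $2\sqrt i-i\ge3i$. The walk is expanding.

**Residues.** Let $\widehat{\mathcal O}$ be the inverse limit of the rings $\mathcal O/Q\mathcal O$, $Q=1,2,\dots$. Let $U$ be the compact set of primitive vectors in $\widehat{\mathcal O}^3$. It has positive Haar measure $\prod_{\mathfrak p}(1-N\mathfrak p^{-3})$, where $N\mathfrak d=|\mathcal O/\mathfrak d|$, and we normalize this measure. A step moves from $\xi$ to a uniformly random primitive $\xi'$ with $\bar\xi\cdot\xi'=0$. The dot denotes the bilinear product.

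We claim that $\|P\|\le1/3$ on functions of mean zero. Conjugation preserves the measure and can be ignored. It suffices to work modulo $Q$. By the Chinese remainder theorem the operator is then a tensor product, so it suffices to work modulo a prime power $\mathfrak p^k$.

Put $n=N\mathfrak p$. The walk factors through the projective plane, which has $(n^2+n+1)n^{2k-2}$ points, each with $(n+1)n^{k-1}$ neighbours. Any two points have a common neighbour: lift them to the local ring at $\mathfrak p$, and rescale a nonzero common solution to be primitive. So every entry of $P^2$ is at least $(n^2+n+1)/(n+1)^2$ times the uniform transition probability. Subtracting this uniform part leaves a multiple of a doubly stochastic matrix. On functions of mean zero, therefore,

$$\|P\|^2\le1-\frac{n^2+n+1}{(n+1)^2}=\frac n{(n+1)^2}.$$

A residue field of $\mathcal O$ either has characteristic 7 or contains an element of order 7. Hence $n\ge7$ and $\|P\|^2\le7/64<1/9$, as claimed.

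For independent $I$ of measure $i>0$, Tanner's argument[25] now gives

$$i^2=\langle1_{\Gamma I},P1_I\rangle^2\le m(\Gamma I)\big(i^2+\tfrac19i(1-i)\big).$$

Thus $m(\Gamma I)\ge9i/(1+8i)$. Together with $m(\Gamma I)\le1-i$, this gives $i\le1/4$ and then $m(\Gamma I)\ge3i$. This walk is also expanding.

**Products.** We use Zhu's partition argument[26,27]. In a product walk both coordinates step at once. Let $\Gamma_1,\Gamma_2$ refer to steps in one coordinate only. A set $I$ is independent in the product exactly when $\Gamma_1I\cap\Gamma_2I=\emptyset$. For such a set, put $I_2=I\cap\Gamma_1I$ and $I_1=I\setminus I_2$.

Then $I_1\cap\Gamma_1I=\emptyset$ and $I_2\cap\Gamma_2I=\emptyset$. By (SI 3.1), both $\Gamma_1I_1$ and $\Gamma_2I_2$ miss $I$. They also miss each other. In particular, the slices of $I_1$ are independent in the first factor, and those of $I_2$ in the second. If both factors are expanding, Fubini's theorem gives

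$$1\ge m(I)+m(\Gamma_1I_1)+m(\Gamma_2I_2)\ge4m(I).$$

Suppose also that the product has $K_4$ as a factor. It then splits into four independent sets $E_j$ of measure 1/4. Each set $I\cup(E_j\setminus\Gamma I)$ is independent, so it has measure at most 1/4. Hence $m(I)\le m(E_j\cap(I\cup\Gamma I))$. Summing over $j$ shows that the product is again expanding.

Start with $K_4$ and multiply by one factor at a time. With $\Omega=S\times S\times S\times U$, we conclude:

$$\text{every independent set in }K_4\times\Omega\text{ has measure at most }1/4.\tag{SI 3.2}$$

## SI 4
### Passage from the finite sets to the limiting space

Let $X<Y$ be two of the four scales in (7), and put $G=X^2/Y$. Then

$$R\le Y/X\le R^3,\qquad G\ge R^9,\qquad Y\ge R^{13}.$$

The three embeddings make $\mathcal O$ a lattice in $\mathbb R^6$ and $\mathcal O^3$ a lattice in $\mathbb R^{18}$. Integer coordinates refer to the basis $1,\zeta,\dots,\zeta^5$. Write $\|x\|=\max_k|\sigma_kx|$, and let $\mathbb E$ denote a uniform average. Implied constants are absolute unless indicated, and limits refer to $R\to\infty$.

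**Two counting facts.** Call $x\in\mathcal O^3$ a *shell vector* if it satisfies the size conditions in (6). Its *content* $\mathfrak d$ is the ideal generated by its entries.

(a) There are $O(X^{18}/N\mathfrak d^3)$ shell vectors of content $\mathfrak d$. Indeed, nonzero vectors with entries in $\mathfrak d$ have $\|x\|\ge N\mathfrak d^{1/6}$, and a packing argument applies.

(b) For such a vector, $\Lambda_x=\{y\in\mathcal O^3:x\cdot y=0\}$ is a lattice of rank 12 and covolume $\asymp X^6/N\mathfrak d$. This is because $y\mapsto x\cdot y$ has image $\mathfrak d$ and scales volume normal to its kernel by $\prod_k|\sigma_kx|^2$. The vectors $\zeta^jx\times e_i$, with $e_i$ the coordinate vectors, lie in $\Lambda_x$, span it over $\mathbb R$, and have length $O(X)$. So $\Lambda_x$ has $O(N\mathfrak d\,Y^{12}/X^6)$ points with $\|y\|\le4Y$.

We also use the convergence of $\sum_{\mathfrak d}N\mathfrak d^{-2}$. A vector that is primitive modulo $D!$ but not primitive has $N\mathfrak d>D$.

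**Limit densities.** Map $V(X)$ into $\Omega$ by $\iota x=(\sigma_1x/X,\sigma_2x/X,\sigma_3x/X,x)$, and similarly for $V(Y)$. Lattice points in a fixed residue class equidistribute in the shell. By (a), replacing "primitive" by "primitive modulo $D!$" changes a proportion of them that vanishes as $D\to\infty$. Hence $|V(X)|\sim cX^{18}$ with $c>0$, and $\iota V(X)$ equidistributes in $(\Omega,m)$.

By weak compactness of measures, any sequence of functions $h:V(X)\to[-1,1]$ therefore has, along a subsequence, a *limit density* $h_\infty:\Omega\to[-1,1]$. This means that

$$\mathbb E_{x\in V(X)}h(x)\phi(\iota x)\to\int h_\infty\phi\,dm\quad\text{for all continuous }\phi.$$

**Transfer statement.** *Suppose no vector of $I\subset V(X)$ is orthogonal to a vector of $J\subset V(Y)$, and $1_I,1_J$ have limit densities $f,g$. Then $\langle g,Pf\rangle=0$ on $\Omega$.*

Replacing $I$ by its complex conjugate, we may take both orthogonality and $P$ to refer to the bilinear product. Extend functions on $V(X)$ by zero, and put

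$$Th(y)=G^{-6}\sum_{x\cdot y=0}h(x).$$

Steps 1–3 prove that, for real $|h|\le1$ with limit density $h_\infty$,

$$\limsup\ \mathbb E_{y\in V(Y)}|Th(y)|^2\le C\|h_\infty\|_2.\tag{SI 4.1}$$

**Step 1: a positive enlargement.** Fix a nonzero $y\in\mathcal O^3$. On the primitive vectors of $\Lambda_y$, the condition $x\times x'\in\mathcal Oy$ is an equivalence relation. To check transitivity, let $x$ be related to $x'$ and $x''$, and choose $b\in\mathcal O^3$ with $b\cdot x=1$. Then

$$x'\times x''+(b\cdot x')\,x''\times x+(b\cdot x'')\,x\times x'=\det(x,x',x'')\,b=0,$$

so $x'$ is related to $x''$.

The sum of $h(x)h(x')$ over related pairs is therefore a sum of squares. If $y$ is primitive, all pairs are related, and the sum equals $G^{12}|Th(y)|^2$.

Fix a Lipschitz function $0\le W\le1$ on $(\mathbb C^3)^3$ that equals 1 on $S\times S\times S$ and vanishes unless all three lengths lie in $[1/2,3]$. Let $\mathcal Q$ be the set of quadruples $(x,x',y,q)\in(\mathcal O^3)^3\times\mathcal O$ with

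$$x\cdot y=x'\cdot y=0,\qquad x\times x'=qy.$$

By positivity, $\mathbb E_{y\in V(Y)}|Th(y)|^2=O(\Sigma)$, where

$$\Sigma=Y^{-18}G^{-12}\sum_{\mathcal Q}W(y/Y)\,h(x)h(x').$$

For fixed $q$ and $x\in V(X)$, the number of quadruples with $\|y\|\le4Y$ and $\|x'\|\le3X$ is

$$O(Y^{12}/X^6).\tag{SI 4.2}$$

Indeed, (b) counts the choices of $y$. Then $x'$ is determined modulo $\mathcal Ox$, which leaves $O(1)$ choices. The same bound holds with $x$ and $x'$ exchanged.

**Step 2: a symmetry of the quadruples.** For any $z\in\mathcal O^3$, the map

$$(x,x',y,q)\mapsto(x,\ x'+qz,\ y+x\times z,\ q)\tag{SI 4.3}$$

is a bijection of $\mathcal Q$. The only condition that is not immediate is $(x'+qz)\cdot(y+x\times z)=z\cdot(qy-x\times x')=0$.

Fix a small $\delta>0$ and put $L=\lfloor\delta Y/X\rfloor$. Let $z$ range over the vectors whose 18 integer coordinates lie in $\{0,\dots,L-1\}$. Then $\|x\times z\|=O(\delta Y)$ for $x\in V(X)$. Apply (SI 4.3) in $\Sigma$, and replace $W((y+x\times z)/Y)$ by $W(y/Y)$.

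Consider a term that is nonzero before or after this replacement. It has $x,\,x'+qz\in V(X)$, and all conjugates of $y$ and $y+x\times z$ have lengths in $[Y/4,4Y]$. It follows that $\|q\|\le16G$, that $\|qz\|=O(\delta X)$, and that $\|x'\|\le3X$. By (SI 4.2), there are $O(G^6X^{12}Y^{12})=O(Y^{18}G^{12})$ such terms. The replacement thus changes $\Sigma$ by $O(\delta)$.

Now average over $z$, which turns $h(x'+qz)$ into $h_q(x')=\mathbb E_zh(x'+qz)$. If $h_q(x')\ne0$, some $x'+qz$ lies in $V(X)$. Using (SI 4.3) for that $z$, and then the exchanged form of (SI 4.2), shows that the pair $(q,x')$ occurs in $O(Y^{12}/X^6)$ nonzero terms. Hence

$$\Sigma\le CG^{-6}X^{-18}\sum_{\|q\|\le16G}\ \sum_{\|x'\|\le3X}|h_q(x')|+C\delta.$$

Enlarge the range of $q$ to a coordinate box $[-G',G']^6$ with an integer $G'\asymp G$. Cauchy–Schwarz and Parseval give

$$\Sigma\le C\Big(X^{-18}\int|\hat h(\theta)|^2B(\theta)\,d\theta\Big)^{1/2}+C\delta,\qquad B(\theta)=\mathbb E_q|\mathbb E_z\theta(qz)|^2.\tag{SI 4.4}$$

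Here $\theta$ runs over the characters of $\mathcal O^3\cong\mathbb Z^{18}$, and $\hat h(\theta)=\sum_xh(x)\theta(x)$.

**Step 3: the frequencies that contribute.** This is a Vinogradov-type argument from the circle method[28]. Fix $0<\gamma<1/2$ and suppose $B(\theta)>2\gamma$. Let $e$ be any of the 18 basis vectors, and write $\theta(e)=\exp(2\pi i\beta)$. Denote distance to the nearest integer by $|\cdot|_{\mathbb T}$.

The average over $z$ factorizes over the coordinates, and we keep only the factor belonging to $e$. Expand its square. The average over $q$ then factorizes, and we keep only the factor belonging to $1\in\mathcal O$. Summing the geometric series gives

$$2\gamma<\mathbb E_{0\le b,b'<L}\min\Big(1,\frac1{G'|(b-b')\beta|_{\mathbb T}}\Big).$$

So for some $b'$, more than $\gamma L$ values of $b$ satisfy $|(b-b')\beta|_{\mathbb T}\le1/(\gamma G')$. For large $R$, two of these differ by some $1\le r\le2/\gamma$, and then $|r\beta|_{\mathbb T}\le2/(\gamma G')$. Considering their residues modulo $r$, we also find two that differ by $nr$ with $\gamma L/r-1\le n\le L$.

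Since $L/G'\to0$, we have $n|r\beta|_{\mathbb T}<1/2$ for large $R$. Therefore

$$n|r\beta|_{\mathbb T}=|nr\beta|_{\mathbb T}\le\frac2{\gamma G'},\qquad\text{so}\qquad|r\beta|_{\mathbb T}=O_\gamma\Big(\frac1{GL}\Big)=O_{\gamma,\delta}\Big(\frac1X\Big).$$

This holds for all 18 coordinates. Hence $\theta(x)=\chi(x)\exp(2\pi i\,\omega\cdot x/X)$, where $\chi$ is a character modulo $\lfloor2/\gamma\rfloor!$ and $\omega$ lies in a box in $\mathbb R^{18}$ that does not depend on $R$.

Since $B\le1$, these frequencies contribute at most $\sum_\chi\int|X^{-18}\hat h|^2d\omega$ to the bracket in (SI 4.4). For fixed $\chi$ and $\omega$, the bounded quantity $X^{-18}\hat h$ converges to a constant times the Fourier transform of $h_\infty$ on $\mathbb R^{18}\times\widehat{\mathcal O}^3$. By bounded convergence and Plancherel's theorem, the limit of this bound is $O(\|h_\infty\|_2^2)$.

The other frequencies contribute $O(\gamma)$, by Parseval. Thus $\limsup\Sigma\le C(\|h_\infty\|_2^2+\gamma)^{1/2}+C\delta$. Letting $\gamma,\delta\to0$ proves (SI 4.1).

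**Step 4: continuous densities.** Let $0\le\phi\le1$ be continuous on $\Omega$ and depend on the last coordinate only modulo some integer. Write $\phi_X=\phi\circ\iota$ on $V(X)$. We show that, for an absolute $c_0>0$,

$$\liminf\ \mathbb E_{y\in V(Y)}1_J(y)\,T\phi_X(y)\ge c_0\langle g,P\phi\rangle.\tag{SI 4.5}$$

Call $y\in V(Y)$ *good* if $\Lambda_y$ has no nonzero vector with $\|x\|\le R^4$. There are $O(R^{72})$ vectors this short, and each is orthogonal to $O(Y^{12})$ vectors $y$. So all but a fraction $O(R^{72}/Y^6)=O(R^{-6})$ of $V(Y)$ is good.

Multiplication by $\zeta$ is an isometry of $\Lambda_y$, so the successive minima satisfy $\lambda_1=\dots=\lambda_6$ and $\lambda_7=\dots=\lambda_{12}$. By Minkowski's second theorem[29], their product is comparable to the covolume, which is $\asymp Y^6$ as in (b). For good $y$, it follows that $\lambda_{12}=O(Y/R^4)=O(X/R)$. Thus $\Lambda_y/X$ has a fundamental cell of diameter $O(1/R)$.

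Take $Q=D!$ divisible by the period of $\phi$. In the sum defining $T\phi_X$, also admit the shell vectors that are only primitive modulo $Q$. By (a) and (b), this changes the average in (SI 4.5) by at most

$$CY^{-18}G^{-6}\sum_{N\mathfrak d>D}\frac{X^{18}}{N\mathfrak d^3}\cdot\frac{N\mathfrak d\,Y^{12}}{X^6}=C\sum_{N\mathfrak d>D}N\mathfrak d^{-2}.$$

Since $y$ is primitive, the cosets of $Q\Lambda_y$ in $\Lambda_y$ correspond exactly to the solutions of $\xi\cdot y=0$ modulo $Q$. The primitive solutions make up a fraction $\prod_{\mathfrak p|Q}(1-N\mathfrak p^{-2})$ of these, which is bounded below independently of $Q$.

On each coset the enlarged sum is a Riemann sum over the part of $S\times S\times S$ orthogonal to $y$. It converges uniformly over good $y$, and $\Lambda_y/X$ has $\asymp G^6$ points per unit volume. Lebesgue measure on this region is comparable to the step distribution of $P$, since the radial densities $r^3$ and $r^5$ are comparable on $[1,2]$.

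So the enlarged sum, with its factor $G^{-6}$, is at least $c_0P\phi(\iota y)-o(1)$ for good $y$. It is nonnegative for all other $y$. Since $P\phi$ is continuous, averaging against $1_J$ and letting first $R\to\infty$ and then $D\to\infty$ proves (SI 4.5).

**Step 5: conclusion.** By hypothesis, $T1_I$ vanishes on $J$. Put $h=\phi_X-1_I$, which has limit density $\phi-f$. Then $T\phi_X=Th$ on $J$. By (SI 4.5), Cauchy–Schwarz and (SI 4.1),

$$c_0\langle g,P\phi\rangle\le C\|\phi-f\|_2^{1/2}.$$

Functions $\phi$ of the kind used in Step 4 approximate $f$ in $L^2(\Omega)$. Hence $\langle g,Pf\rangle=0$, which proves the transfer statement.

## SI 5
### Derivation of the limit (3)

For each $R$, choose a set of rays of weight $\alpha_R$ with no orthogonal pair. Let $I_j$ be the set of vectors in the $j$-th set of (7) that span these rays. Pass to a subsequence along which $\alpha_R$ tends to its upper limit and each $1_{I_j}$ has a limit density $f_j$, with $0\le f_j\le1$.

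By SI 4, $\langle f_j,Pf_k\rangle=0$ whenever $j\ne k$. So $E=\{(j,\omega):f_j(\omega)>0\}$ is independent in $K_4\times\Omega$. By (SI 3.2),

$$\limsup\alpha_R=\frac14\sum_{j=1}^4\int f_j\,dm\le m(E)\le\frac14.$$

The cap model in Methods gives $\alpha_R\ge1/4$ for every $R$. This proves (3).
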